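# Security of the decoy state method without phase randomization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum key distribution (QKD) with laser pulses relies on the decoy state method, whose security proofs assume that the optical phase of each pulse is at least partly random. We remove this assumption. We prove security against coherent attacks when the adversary chooses the phase of every pulse as an arbitrary function of its intensity, basis and bit. With the vacuum and $N$ nonzero intensities, the optimal key rate at transmittance $\eta$ equals $\eta\max_{n\le N}\eta^{1/n}/n^3$ up to absolute constants. Thus the known quadratic scaling for nonrandom phases improves to $\eta^{1+1/N}$, and to $\eta/\ln^3(1/\eta)$ when $N$ is unrestricted. The matching upper bound comes from a filtered photon-number splitting attack. Finally, we show that for fixed $N$ the exponent is the same for a phase-encoded source with exactly known phases.

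## I. Introduction

Quantum key distribution lets two parties create a secret key without computational assumptions. Its most widely used protocol, BB84 [1], is formulated for single photons, whereas practical transmitters emit attenuated laser pulses. Some of these contain several photons, one of which the adversary can keep. The standard countermeasure is the decoy state method [2]: the sender varies the intensity at random, and the detection statistics reveal how the channel treats single photons.

Trushechkin, Kiktenko, Kronberg and Fedorov [3] gave a formal justification of this method against all attacks. Their main theorem bounds the adversary's ignorance from below by the contributions of vacuum and single-photon pulses. The proof needs each pulse to be a mixture of Fock states, and they stress that uniform phase randomization is essential to it. The assumption matters in practice. Phase information enables attacks on decoy state systems [4], and light injected into the laser can control the phase [5].

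Later and related work weakens the assumption. There are analyses for discrete randomization [6], for characterized nonuniform distributions [7], and for imperfect or correlated phases whose density has a known lower bound [8]. Recent finite-key frameworks cover such models [9, 10]. All of these take information about the phases as an input.

For nonrandom phases, Lo and Preskill [11] proved a rate of order $\eta^2$, provided that the relative phases of the four states are suitably chosen. They also exhibited an attack for another choice. Liu *et al.* [12] found numerically that extra test states of known phase extend the range. Linear scaling is known for a different protocol, which has a strong reference pulse and a local oscillator at the receiver [13]. To our knowledge, no scaling better than $\eta^2$ has been proved for BB84 without phase randomization.

Here we assume nothing about the phases. Our main result is that the optimal rate $R_N(\eta)$ with the vacuum and $N$ nonzero intensities satisfies, for all $N\ge1$ and $0<\eta\le1$,

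$$
2\cdot10^{-4}\,\eta\,\Phi_N(\eta)\le R_N(\eta)\le 6\cdot10^{4}\,\eta\,\Phi_N(\eta),\qquad
\Phi_N(\eta)=\max_{1\le n\le N}\frac{\eta^{1/n}}{n^3}. \tag{1}
$$

The idea is that a single-photon state is close to a *superposition* of the emitted coherent states, with coefficients that are bounded whatever the phases are. This requires decoy pulses that are brighter than the signal.

Several ingredients have precedents. Polynomial interpolation in the intensity underlies the optimal decoy estimates for randomized phases [14]; we interpolate state vectors in the complex amplitude instead. Expressing virtual states through emitted ones is the idea of the loss-tolerant method [15]. Single-round operator inequalities were used for finite keys in Refs. [9, 16]. Our attack builds on unambiguous state discrimination and on photon-number splitting that preserves Poisson statistics [17].

Sections II and III describe the protocol and define the key rate. Section IV reduces the multiphoton case to the single-photon one, and Sec. V treats coherent attacks. The lower bound in (1) is proved in Sec. VI and the upper bound in Sec. VII. Section VIII discusses the two encodings and sources with known phases.

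## II. BB84 protocol with pulses of arbitrary phase

Let $v_{z0},v_{z1}$ be an orthonormal basis of $\mathbb C^2$, and let $v_{xu}=(v_{z0}+(-1)^uv_{z1})/\sqrt2$. The coherent state of amplitude $\zeta\in\mathbb C$ in a mode $v$ is

$$
|\zeta;v\rangle=e^{-|\zeta|^2/2}\sum_{m\ge0}\frac{\zeta^m}{\sqrt{m!}}\,v^{\otimes m}.
$$

We write $[\psi]=|\psi\rangle\langle\psi|$. The intensities are $0=\mu_0<\mu_1<\dots<\mu_N$, with $\alpha_j=\sqrt{\mu_j}$. The signal intensity is $\mu_1$. The protocol runs as follows.

1. For each of $M$ pulses independently, the sender draws an intensity index $j$, a basis $b\in\{z,x\}$ and a uniform bit $u$, and emits
$$\psi_{jbu}=|\alpha_je^{i\theta(j,b,u)};v_{bu}\rangle .$$
2. The receiver chooses a basis at random and records $y\in\{0,1,\varnothing\}$, where $\varnothing$ means no click. A double click is replaced by a random bit.
3. After the transmission, the parties announce the intensities, the bases and the positions of the clicks. They also announce their bits for the signal pulses in which both used the basis $x$.
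4. The detected signal pulses in which both used the basis $z$ form the sifted key. Error correction, verification and privacy amplification follow.

Before each pulse, the adversary chooses the whole *phase table* $\theta(\cdot,\cdot,\cdot)$ for that pulse. She may use everything she has learned so far, but she does not see $(j,b,u)$. She may process all pulses jointly.

This model includes random phases with arbitrary correlations, since their randomness can be handed to the adversary. It also includes unknown phase shifts that the modulators add depending on the current settings.

We assume that the intensities and modes are exact, and that a pulse does not depend directly on the settings of other pulses. The receiver measures each pulse separately, and his no-click operator is the same in both bases. His measurement is therefore a basis-independent filter followed by a binary measurement [11]. As in Ref. [3], detector losses and dark counts are attributed to the channel.

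## III. Secret key rate

Rates are counted per emitted pulse in the limit $M\to\infty$. We define $R_N(\eta)$ as the supremum of the rates obtained on the pure-loss channel of transmittance $\eta$, with threshold detectors, by protocols secure against every adversary of Sec. II. The supremum runs over at most $N$ nonzero intensities, over the probabilities of the settings, and over all classical post-processing that announces the intensities and bases. Two-way communication is allowed, and any intensity may carry key.

Let $h(e)$ be the binary entropy for $e\le1/2$, and put $h(e)=1$ for $e>1/2$. We use three known facts.

**(A) Uncertainty relations** [18, 19]. Let $U$ and $W$ be the results of measuring $k$ qubits in the computational and in the Hadamard basis, and let $B,E$ be further systems. Then $H(U|E)+H(W|B)\ge k$. Suppose that a measurement on $B$ gives a string which, except with probability $\varepsilon$, differs from $W$ in at most $ek$ positions. Then $H_{\min}^{\sqrt\varepsilon}(U|E)\ge k[1-h(e)]$.

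**(B) Privacy amplification** [19]. Suppose that $H_{\min}^{\sqrt\varepsilon}(U|E)\ge k'$ and that $c$ more bits are disclosed. Then two-universal hashing to at most $k'-c-2\log_2(1/2\varepsilon')$ bits gives a key within trace distance $2\sqrt\varepsilon+\varepsilon'$ of an ideal one.

**(C) Upper bound** [20]. If the sender, receiver and adversary hold independent copies of classical variables $X,Y,Z$, no public discussion gives a key rate above $I(X:Y|Z)$.

Facts (A) and (B) also hold for infinite-dimensional $B$ and $E$ [21].

## IV. Reducing the multiphoton case to a single-photon one without phase randomization

All estimates depend only on the following functions of the intensities. In sums and products, the index $i$ runs over $1,\dots,N$. For $j\ge1$, let

$$
\Lambda_j=\prod_{i\ne j}\frac{\alpha_i}{|\alpha_i-\alpha_j|},
$$

and put

$$
\gamma_0=e^{-\mu_1/2}\sum_i\frac{\alpha_1}{\alpha_i},\qquad
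\gamma_1=\Lambda_1-1,\qquad
\gamma_j=\Lambda_j\frac{\alpha_1}{\alpha_j}e^{(\mu_j-\mu_1)/2}\quad(j\ge2), \tag{2}
$$

$$
\delta^2=\mu_1\,\frac{2^{N-1}e^{2\mu_N}}{(N+1)!}\prod_i\mu_i . \tag{3}
$$

**Lemma 1.** *Let $\zeta_j=\alpha_je^{i\theta_j}$ with arbitrary phases, and let $v$ be a unit vector. The single-photon state $v$ satisfies*

$$
\alpha_1e^{-\mu_1/2}\,v=e^{-i\theta_1}|\zeta_1;v\rangle+\sum_{j=0}^Nc_j|\zeta_j;v\rangle+\varrho, \tag{4}
$$

*where $|c_j|\le\gamma_j$ and $\|\varrho\|\le\delta$.*

*Proof.* Consider the entire vector-valued function

$$
G(\zeta)=\frac{e^{|\zeta|^2/2}|\zeta;v\rangle-|\mathrm{vac}\rangle}{\zeta}
=\sum_{m\ge0}\frac{\zeta^m\,v^{\otimes(m+1)}}{\sqrt{(m+1)!}},\qquad G(0)=v .
$$

Interpolate it at $\zeta_1,\dots,\zeta_N$ and evaluate the result at zero. The Lagrange weights are $L_j=\prod_{i\ne j}\zeta_i/(\zeta_i-\zeta_j)$.

The interpolation error for $\zeta^m$ vanishes if $m<N$. For $m=N+l$ it equals $(-1)^N\zeta_1\cdots\zeta_N S_l$, where $S_l$ is the sum of all monomials of degree $l$ in $\zeta_1,\dots,\zeta_N$. Hence

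$$
v=\sum_{j=1}^NL_jG(\zeta_j)+(-1)^N\zeta_1\cdots\zeta_N\sum_{l\ge0}\frac{S_l\,v^{\otimes(N+1+l)}}{\sqrt{(N+1+l)!}}. \tag{5}
$$

The polynomial $\zeta^{-1}\big(1-\prod_i(1-\zeta/\zeta_i)\big)$ has degree $N-1$ and equals $1/\zeta_j$ at $\zeta_j$. Its value at zero gives $\sum_jL_j/\zeta_j=\sum_i1/\zeta_i$. Multiplying (5) by $\alpha_1e^{-\mu_1/2}$ therefore gives (4) with

$$
c_0=-e^{-\mu_1/2}\sum_i\frac{\alpha_1}{\zeta_i},\qquad c_1=e^{-i\theta_1}(L_1-1),\qquad c_j=L_j\frac{\alpha_1}{\zeta_j}e^{(\mu_j-\mu_1)/2}\quad(j\ge2).
$$

The reverse triangle inequality gives $|L_j|\le\Lambda_j$. Also, $L_1=\prod_{i\ge2}(1-\zeta_1/\zeta_i)^{-1}$ is a power series with positive coefficients in the ratios $\zeta_1/\zeta_i$, so $|L_1-1|\le\Lambda_1-1$.

Finally, $|S_l|\le\binom{N-1+l}{l}\alpha_N^l$, and

$$
\frac{\binom{N-1+l}{l}^2}{(N+1+l)!}=\frac{\binom{N-1+l}{l}}{(N-1)!\,l!\,(N+l)(N+l+1)}\le\frac{2^{N-1+l}}{(N+1)!\,l!}.
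$$

The terms of the remainder are orthogonal, so summing over $l$ gives $\|\varrho\|\le\delta$. ∎

To prepare a signal pulse in the basis $z$, the sender may equivalently measure a qubit $\overline A$ of the state

$$
\frac1{\sqrt2}\sum_u|u\rangle_{\overline A}\otimes e^{-i\theta(1,z,u)}\psi_{1zu} \tag{6}
$$

in the computational basis. If the qubit is instead measured in the Hadamard basis with result $w$, the pulse is left in the unnormalized state

$$
\phi_w=\frac12\sum_u(-1)^{uw}e^{-i\theta(1,z,u)}\psi_{1zu}.
$$

A *phase error* occurs when the receiver then obtains $1-w$ in the basis $x$.

Let $\rho_{jb}=\frac12\sum_u[\psi_{jbu}]$, and let $Q_j^b$ be the click probability for this state. Let $E^b$ be the error rate of the detected signal pulses when both parties use the basis $b$.

**Theorem 1.** *Let $\lambda_*,\lambda_\circ$ and $\lambda_{jb}$ be positive weights with sum one. For every phase table there is an operator $T\ge0$ with $\operatorname{Tr}T=4\delta^2/\lambda_\circ$ such that, for $w=0,1$,*

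$$
[\phi_w]\le\frac{[\psi_{1xw}]}{2\lambda_*}+\sum_{j,b}\frac{\gamma_j^2}{\lambda_{jb}}\rho_{jb}+T. \tag{7}
$$

*Consequently, for every phase table and every channel, the adversary's ignorance of a sifted bit satisfies $H(\overline A|E)\ge1-h(e^{\rm U})$, where*

$$
e^{\rm U}=\frac1{Q_1^z}\Big(\sqrt{Q_1^xE^x}+\sum_{j,b}\gamma_j\sqrt{Q_j^b}+2\delta\Big)^2. \tag{8}
$$

*Proof.* Apply Lemma 1 to each of the four modes $v_{bu}$, and call the resulting coefficients and remainders $c_{jbu}$ and $\varrho_{bu}$. The single-photon states obey $\frac12\sum_u(-1)^{uw}v_{zu}=v_{xw}/\sqrt2$. Inserting (4) on both sides gives

$$
\phi_w=\frac{e^{-i\theta(1,x,w)}}{\sqrt2}\psi_{1xw}+\sum_{j,b}\omega_{jb,w}+\tau_w,
$$

where

$$
\omega_{jx,w}=\frac{c_{jxw}\psi_{jxw}}{\sqrt2},\qquad
\omega_{jz,w}=-\frac12\sum_u(-1)^{uw}c_{jzu}\psi_{jzu},
$$

$$
\tau_w=\frac{\varrho_{xw}}{\sqrt2}-\frac12\sum_u(-1)^{uw}\varrho_{zu}.
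$$

The cross terms cancel in the sum over $w$, so for either basis

$$
\sum_w[\omega_{jb,w}]=\frac12\sum_u|c_{jbu}|^2[\psi_{jbu}]\le\gamma_j^2\rho_{jb}.
$$

The same cancellation and the triangle inequality give $\sum_w\|\tau_w\|^2\le4\delta^2$.

By the Cauchy–Schwarz inequality, $[\sum_a\xi_a]\le\sum_a[\xi_a]/\lambda_a$ for any vectors $\xi_a$ and positive weights with sum one. This proves (7) with $T=\sum_w[\tau_w]/\lambda_\circ$. Adding a multiple of the vacuum projector makes the trace exact.

Now let $F_y$ be the operator on the emitted pulse that gives the probability of the result $y$ in the basis $x$. Then $F_0+F_1\le I$. By (7), the probability of a phase error is

$$
\sum_w\langle\phi_w|F_{1-w}|\phi_w\rangle\le\frac{Q_1^xE^x}{\lambda_*}+\sum_{j,b}\frac{\gamma_j^2Q_j^b}{\lambda_{jb}}+\frac{4\delta^2}{\lambda_\circ}. \tag{9}
$$

The infimum of the right-hand side over the weights is $Q_1^ze^{\rm U}$. Fact (A) and Fano's inequality, applied to the state conditioned on a click, complete the proof. ∎

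Theorem 1 takes the place of the reduction theorem of Ref. [3]. Estimate (8) uses only the statistics that an ordinary decoy state system already collects.

## V. Formulation in terms of entangled states. Coherent attacks

Let $P_K$ be the probability that the sender chooses $(1,z)$ and the receiver chooses $z$. Let $P_{jb}>0$ be the probability that the sender chooses $(j,b)$ and the receiver chooses $x$. Fix the weights of Theorem 1 in advance.

For the $i$th pulse, put $\kappa_i=0$ unless the receiver used the basis $x$ and had a click. In that case put

$$
\kappa_i=\frac1{P_{jb}}\Big(\frac{\gamma_j^2}{\lambda_{jb}}+\frac{\chi_i}{\lambda_*}\Big),
$$

where $\chi_i=1$ if $(j,b)=(1,x)$ and the two bits differ, and $\chi_i=0$ otherwise. These numbers are known after the announcements. Fix $s>0$ such that $s\kappa<1$ for every possible value $\kappa$, and define

$$
M^{\rm U}=\frac{4sM\delta^2/\lambda_\circ+\ln(1/\varepsilon)-\sum_i\ln(1-s\kappa_i)}{\ln(1+s/P_K)} .
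$$

Let $M_K$ be the length of the sifted key. Let $c$, a function of the announcements, be the number of bits disclosed in error correction and verification, including the decision to abort.

**Theorem 2.** *Against every adversary of Sec. II, a final key of length*

$$
\ell=\max\Big\{0,\Big\lfloor M_K\big[1-h(M^{\rm U}/M_K)\big]-c-2\log_2\frac1{2\varepsilon'}\Big\rfloor\Big\}
$$

*is $(2\sqrt\varepsilon+\varepsilon')$-secret. (We set $\ell=0$ if $M_K=0$.)*

*Proof.* Draw the receiver's bases secretly in advance. Use the state (6) whenever the sender chooses $(1,z)$ and the receiver chooses $z$. Consider the virtual experiment in which these qubits are measured in the Hadamard basis and the receiver measures these pulses in the basis $x$. Let $M_{\rm ph}$ be the number of phase errors. We first show that

$$
\Pr[M_{\rm ph}>M^{\rm U}]\le\varepsilon. \tag{10}
$$

The results of the remaining measurements in the basis $z$ enter neither quantity. We may therefore let the receiver measure every pulse in the basis $x$.

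Give each pulse a label $a$ consisting of $(j,b)$, the receiver's nominal basis, and the bit $u$ or $w$. Let $\sigma_a(\theta)$ be the emitted state weighted by the probability of its label. For pulses prepared by (6) this is $P_K[\phi_w]$. The sum $\bar\rho(\theta)=\sum_a\sigma_a(\theta)$ has trace one.

Define the score $V(a,y)$ to be $1/P_K$ for a phase error and $-\kappa$ otherwise. Then $V(a,\varnothing)=0$. For $y\in\{0,1\}$, inequality (7) with $w=1-y$ says precisely that $\sum_aV(a,y)\sigma_a(\theta)\le T(\theta)$. Thus, for every $y$,

$$
0\le\sum_a\big(1+sV(a,y)\big)\sigma_a(\theta)\le\bar\rho(\theta)+sT(\theta). \tag{11}
$$

The probability of a sequence of tables $\boldsymbol\theta$, labels $\mathbf a$ and results $\mathbf y$ has the form $\mathcal L_{\boldsymbol\theta,\mathbf y}\big(\bigotimes_i\sigma_{a_i}(\theta_i)\big)$. Here $\mathcal L_{\boldsymbol\theta,\mathbf y}$ is a positive linear functional, obtained by composing the adversary's instruments with the receiver's measurement.

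If each pulse is replaced by any normalized state that depends only on its own table, these functionals sum to one over $\boldsymbol\theta$ and $\mathbf y$. (Sums over continuous tables are integrals.) Inequalities between positive operators are preserved by tensor products, so (11) gives

$$
\mathbb E\prod_i(1+sV_i)\le\sum_{\boldsymbol\theta,\mathbf y}\mathcal L_{\boldsymbol\theta,\mathbf y}\Big(\bigotimes_i\big(\bar\rho(\theta_i)+sT(\theta_i)\big)\Big)=\Big(1+\frac{4s\delta^2}{\lambda_\circ}\Big)^M .
$$

The product on the left equals $(1+s/P_K)^{M_{\rm ph}}\prod_i(1-s\kappa_i)$. Markov's inequality now yields (10).

The remaining step is standard [22]. Condition on the record $\omega$ of all tables and announcements, which fixes $M_K$ and $M^{\rm U}$. Because the filter is basis independent, the binary measurements on the sifted positions can be postponed until after $\omega$ is known.

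Put $\varepsilon_\omega=\Pr[M_{\rm ph}>M^{\rm U}\mid\omega]$. By (A) and (B), the conditional distance from an ideal key is at most $2\sqrt{\varepsilon_\omega}+\varepsilon'$. Averaging over $\omega$, with (10) and the concavity of the square root, proves the claim. ∎

Take $s=M^{-1/2}$ and $\varepsilon=\varepsilon'=e^{-M^{1/4}}$. In an honest run, $M^{\rm U}/(MP_K)$ tends to the right-hand side of (9), and $M_K/(MP_K)$ tends to $Q_1^z$. Error correction needs $h(E^z)$ bits per sifted bit. The weights can be tuned to the expected channel, and $P_K$ can be taken arbitrarily close to one. Hence every rate below

$$
R=Q_1^z\big[1-h(e^{\rm U})-h(E^z)\big] \tag{12}
$$

is achievable against coherent attacks.

## VI. Decoy state method

First consider one nonzero decoy intensity, so that $N=2$. With $t=\alpha_1/\alpha_2$,

$$
\gamma_0\le1+t,\qquad\gamma_1=\frac t{1-t},\qquad\gamma_2\le\frac{t^2e^{\mu_2/2}}{1-t},\qquad\delta=\mu_1\sqrt{\mu_2/3}\,e^{\mu_2}.
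$$

On a lossy channel, $Q_j^b\approx\eta\mu_j$. For small $t$ and $\mu_2$, the terms with $\gamma_1$ and $\gamma_2$ add $O(t)$ to $\sqrt{e^{\rm U}}$, and the remainder adds $O(t\mu_2/\sqrt\eta)$. Both intensities can therefore be of order $\sqrt\eta$, which gives a rate of order $\eta^{3/2}$.

In general, we space the decoy amplitudes quadratically.

**Theorem 3.** *Let $n\ge1$, $0<t\le1/10$ and $r^2=\eta^{1/n}/n^3$. Use the vacuum and the $n$ intensities*

$$
\mu_1=t^2r^2,\qquad\mu_{m+1}=m^4r^2\quad(m=1,\dots,n-1).
$$

*Suppose that $Q_j^b=1-(1-p_d)e^{-\eta\mu_j}$, where $p_d$ is the dark count probability. Then $Q_1^z\ge0.995\,\eta\mu_1$ and*

$$
\sqrt{e^{\rm U}}\le\sqrt{E^x}+16t+3\sqrt{p_d/Q_1^z}. \tag{13}
$$

*Proof.* The first claim follows from $1-e^{-x}\ge x(1-x/2)$ and $\eta\mu_1\le0.01$. For the second, we bound each term of (8).

*Signal term.* Since $\prod_m(1-t/m^2)\ge1-\pi^2t/6$, we have $\gamma_1\le2t$.

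*Decoy terms.* Put $d=n-1$. For $1\le m\le d$,

$$
\prod_{\substack{1\le i\le d\\ i\ne m}}\frac{i^2}{|i^2-m^2|}=\frac{2(d!)^2}{(d-m)!\,(d+m)!}=2\prod_{i=1}^m\Big(1-\frac m{d+i}\Big)\le2e^{-m^2/(2d)} .
$$

The number $\Lambda_{m+1}$ is this product multiplied by $t/(m^2-t)$. Moreover, $\mu_{m+1}\le m^4/n^3\le m^2/d$, so the exponential above cancels the factor $e^{\mu_{m+1}/2}$ in (2). Therefore

$$
\sum_{j\ge2}\gamma_j\frac{\alpha_j}{\alpha_1}\le\sum_{m\ge1}\frac{2t}{m^2-t}\le3.7t .
$$

*Remainder.* We have $\mu_n\le n$ and $\prod_i\mu_i=t^2\eta\,n^{-3n}\big((n-1)!\big)^4$. Using $n!\le e\sqrt n\,(n/e)^n$ in (3) gives

$$
\delta^2\le t^2\eta\mu_1\,\frac{e^3(2/e)^n}{2n^{5/2}(n+1)}\le\frac{e^2}2\,t^2\eta\mu_1\le4t^2\eta\mu_1 .
$$

*Dark counts.* Since $\alpha_1/\alpha_j\le t$ for $j\ge2$, we have $\sum_j\gamma_j\le(1+\pi^2t/6)+2t+3.7t^2\le1.5$.

Now $\sqrt{Q_j^b}\le\sqrt{p_d}+\sqrt\eta\,\alpha_j$, so

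$$
\sum_{j,b}\gamma_j\sqrt{Q_j^b}+2\delta\le2(2+3.7+2)\,t\sqrt{\eta\mu_1}+3\sqrt{p_d}.
$$

Dividing by $\sqrt{Q_1^z}$ proves (13). ∎

For the pure-loss channel, take $t=1/50$ and the $n\le N$ that attains $\Phi_N$. Then $e^{\rm U}\le0.1024$ and $h(e^{\rm U})<0.48$. Formula (12) gives

$$
R\ge0.52\cdot0.995\cdot4\cdot10^{-4}\,\eta\Phi_N>2\cdot10^{-4}\,\eta\Phi_N ,
$$

which is the lower bound in (1).

**Remark 1.** The scaling survives noise. Whenever $h(E^x)+h(E^z)<1$, a sufficiently small constant $t$ keeps the bracket in (12) above a positive constant, provided that $p_d/Q_1^z$ is small enough. The tolerable error rate thus approaches the usual 11%. For fixed $N$, key is obtained down to $\eta=O(p_d^{N/(N+1)})$, compared with $O(\sqrt{p_d})$ for a single intensity.

**Remark 2.** Put $L=\ln(1/\eta)$. The function $\eta^{1/n}/n^3$ increases up to $n=L/3$ and decreases afterwards. Hence $\Phi_N=\eta^{1/N}/N^3$ for $N\le L/3$. For $N\ge L/3$, we have $\Phi_N\sim27e^{-3}L^{-3}$ as $\eta\to0$. About one intensity per 13 dB of loss is enough to reach the best possible order.

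## VII. Filtered photon-number splitting attack

The mode $v_\circ=(v_{z0}+iv_{z1})/\sqrt2$ has overlap of modulus $1/\sqrt2$ with all four $v_{bu}$. Let $\hat v_{bu}$ be $v_{bu}$ multiplied by the phase factor that makes $\langle v_\circ|\hat v_{bu}\rangle=1/\sqrt2$. Let $A$ be $\sqrt2$ times the annihilation operator of $v_\circ$. Then, for all four states,

$$
A|\zeta;\hat v_{bu}\rangle=\zeta|\zeta;\hat v_{bu}\rangle .
$$

A polynomial in $A$ thus filters pulses by amplitude without disturbing the encoded state.

**Lemma 2.** *Let $\eta<1$, and let the source emit the vacuum and the states $|\zeta_j;\hat v_{bu}\rangle$, with $|\zeta_j|^2=\mu_j>0$. Suppose that polynomials $f=\sum f_m\zeta^m$ and $g=\sum g_m\zeta^m$ satisfy*

$$
|f(\zeta_j)|^2+\mu_j|g(\zeta_j)|^2=1\quad\text{for all }j, \tag{14}
$$

$$
\eta\sum_m\big(|f_m|^2+|g_m|^2\big)\frac{2^m(m+2)!}{(1-\eta)^{m+2}}\le1 . \tag{15}
$$

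*Then there is an attack that reproduces exactly the statistics of the pure-loss channel and limits the key rate to $\eta\max_j\mu_j|f(\zeta_j)|^2+\eta^2$.*

*Proof.* Let $\Pi_m$ be the projector onto $m$ photons, and let $\hat n$ be the photon number operator. The adversary applies an instrument with the following outcomes.

1. For $m\ge2$ and $1\le l\le m$, she applies $\big[\binom ml\eta^l(1-\eta)^{m-l}\big]^{1/2}\Pi_m$. She forwards $l$ photons and keeps the rest.
2. She applies $K_1=\sqrt\eta\,\Pi_1f(A)$ and forwards the photon.
3. She applies $K_2=\sqrt{2\eta}\,\Pi_2g(A)$, forwards one photon and keeps the other.
4. In the remaining case she forwards the vacuum.

The first outcomes use up $\sum_{m\ge2}[1-(1-\eta)^m]\Pi_m$ of the identity. The instrument therefore exists if $K_1^\dagger K_1+K_2^\dagger K_2\le(1-\eta)^{\hat n}$.

The operators $\Pi_lA^m$ with different $m$ are supported on orthogonal photon-number subspaces, and $\|\Pi_lA^m\|^2=2^m(m+l)!/l!$. Hence $\sum_{l=1}^2\|K_l(1-\eta)^{-\hat n/2}\|^2$ is at most the left-hand side of (15), as required.

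Outcomes 2 and 3 both deliver a single photon in the mode $v_{bu}$. Their probabilities are

$$
\eta\mu_je^{-\mu_j}|f(\zeta_j)|^2\qquad\text{and}\qquad\eta\mu_j^2e^{-\mu_j}|g(\zeta_j)|^2 .
$$

By (14) they add up to $\eta\mu_je^{-\mu_j}$, which is exactly the single-photon term omitted from outcome 1. The receiver therefore gets a Poisson number of photons, with mean $\eta\mu_j$, in the correct mode. Threshold detectors cannot distinguish this from the honest state. A vacuum input always gives outcome 4.

After the bases are announced, the adversary measures any stored photon and learns $u$. Given her data, the receiver's result depends on the sender's data only if photons were forwarded and none was kept, and then only through $u$. This event has probability at most

$$
\eta\mu_j|f(\zeta_j)|^2+\sum_{m\ge2}e^{-\mu_j}\frac{(\eta\mu_j)^m}{m!}\le\eta\mu_j|f(\zeta_j)|^2+\eta^2 .
$$

It contributes at most one bit to $I(X:Y|Z)$, and (C) completes the proof. ∎

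**Theorem 4.** *For any $N$ nonzero intensities there are a fixed phase table and an attack that reproduce the statistics of the pure-loss channel and limit the key rate to $6\cdot10^4\,\eta\,\Phi_N(\eta)$.*

*Proof.* Put $r_0^2=5\cdot10^4\,\Phi_N(\eta)$. Plain beam splitting, that is, outcome 1 above applied to all $m\ge1$, limits the rate to $\eta$. We may therefore assume $r_0\le1$, and then $\eta\le\Phi_N\le2\cdot10^{-5}$.

*The polynomial.* Let $k$ be the largest index in $\{2,\dots,N\}$ with $\alpha_k\le r_0k^2/\pi^2$. If there is none, let $k=1$. Put $\beta=r_0k^2/\pi^2$ and

$$
q(\zeta)=\prod_{l=1}^{k-1}\Big(1-\frac{\zeta}{\beta\sin^2(l\pi/k)}\Big),\qquad
p(\zeta)=p_0\,q(\zeta)\prod_{j>k}\Big(1-\frac\zeta{\alpha_j}\Big).
$$

Here $p_0=1/r_0$ if $k\ge2$, and $p_0=(r_0^2+\alpha_1^2)^{-1/2}$ if $k=1$. The degree of $p$ is $N-1$.

For $k\ge2$, $q$ is the Fejér polynomial:

$$
q(\beta\sin^2\vartheta)=\frac{\sin^2k\vartheta}{k^2\sin^2\vartheta}.
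$$

Its smallest zero $x_1$ lies in $[4r_0/\pi^2,r_0]$. On $[0,x_1]$ we have $0\le q(x)\le1-x/r_0$. On $[x_1,\beta]$ we have $0\le q(x)\le r_0/(\pi^2x)$, so that $q(x)(1+x/r_0)\le1/4+1/\pi^2<1$. Thus

$$
0\le q(x)\le(1+x/r_0)^{-1}\qquad(0\le x\le\beta). \tag{16}
$$

*The phases.* Let $D(\zeta)=|p(\zeta)|^2(r_0^2+|\zeta|^2)$. We claim that $D(\alpha_j)\le1$ for all $j$.

For $j>k$ the value is zero. For $j\le k$, each factor $1-\alpha_j/\alpha_i$ with $i>k$ lies in $[0,1]$. The claim then follows from (16) if $k\ge2$, and from the choice of $p_0$ if $k=1$.

On the other hand, all zeros of $p$ are positive, so $D(-\alpha_j)\ge p_0^2(r_0^2+\alpha_j^2)\ge1$. By continuity there is a point $\zeta_j$ with $|\zeta_j|=\alpha_j$ and $D(\zeta_j)=1$. The adversary chooses the table for which the source emits $|\zeta_j;\hat v_{bu}\rangle$.

With $f=r_0p$ and $g=p$, condition (14) holds, and

$$
\mu_j|f(\zeta_j)|^2=\frac{\mu_jr_0^2}{r_0^2+\mu_j}\le r_0^2 .
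$$

*The norm.* The zeros of $p$ can be listed so that the $i$th is at least $r_0i^2/\pi^2$. For the zeros of $q$ this follows from $\sin(l\pi/k)\ge2\min(l,k-l)/k$. For the others it follows from the maximality of $k$. Comparison with the product $\prod_{i\ge1}(1+y/i^2)=\sum_m\pi^{2m}y^m/(2m+1)!$ bounds the coefficients of $p$:

$$
|p_m|\le\frac{\pi^{4m}}{r_0^{m+1}(2m+1)!}.
$$

Put $B=2\pi^8/(1-\eta)$, so that $18000<B<19000$. With $l=m+1$, the left-hand side of (15) is at most

$$
\frac2{(1-\eta)^2B}\sum_{l=1}^N\frac{\eta}{r_0^{2l}}\,B^l\,\frac{(l+1)!}{\big((2l-1)!\big)^2}. \tag{17}
$$

The definition of $\Phi_N$ gives $\eta/r_0^{2l}\le l^{3l}(5\cdot10^4)^{-l}$ for all $l\le N$. Stirling's bounds $l!\le e\sqrt l\,(l/e)^l$ and $(2l)!\ge\sqrt{4\pi l}\,(2l/e)^{2l}$ give

$$
\frac{l^{3l}(l+1)!}{\big((2l-1)!\big)^2}\le2l^3\Big(\frac{e^3}{16}\Big)^l .
$$

Since $Be^3/(16\cdot5\cdot10^4)<1/2$, the sum in (17) is at most $\sum_l2l^32^{-l}=52$. Hence (17) is below $0.01$.

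Lemma 2 now limits the rate to $\eta r_0^2+\eta^2\le6\cdot10^4\,\eta\Phi_N$. ∎

A protocol receives the same data under this attack as on the honest channel, and it must be secure under the attack. This proves the upper bound in (1).

## VIII. Polarization and phase encoding. Known phases

After a change of modes, the states of polarization and phase encoding differ only by phase factors that depend on the basis and the bit [3]. In Ref. [3] these factors are removed by randomization. Without randomization they can affect security [11]. In our model they are entries of the phase table, so all the results above hold for both encodings.

Theorem 4 lets the adversary choose the phases. We now show that, for fixed $N$, the exponent does not depend on this freedom. Phase encoding with an unmodulated reference pulse, as in Ref. [11], emits exactly the states $|\zeta;\hat v_{bu}\rangle$, with $v_\circ$ the reference mode.

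**Theorem 5.** *Let the source emit the vacuum and the states $|\zeta_j;\hat v_{bu}\rangle$ for any $N$ distinct nonzero complex amplitudes chosen by the sender. Then the key rate on the pure-loss channel is at most $C_N\eta^{1+1/N}$, where $C_N$ depends only on $N$.*

*Proof.* Put $\beta_0=C\eta^{1/(2N)}$, with $C$ fixed below. One of the $N+1$ annuli $4^{i-1}\beta_0\le|\zeta|<4^i\beta_0$, $1\le i\le N+1$, contains no amplitude. Let $\beta$ be its outer radius. Every amplitude is then either *small*, $|\zeta_j|<\beta/4$, or *large*, $|\zeta_j|\ge\beta$.

Let $\Omega(\zeta)=\prod_{\rm large}(1-\zeta/\zeta_j)$. Let $J$ be the polynomial that interpolates $1/\Omega$ at zero and at the small amplitudes. Put $f=\Omega J$ and $g=(1-f)/\zeta$. Then $f$ has degree at most $N$. It equals one at zero and at the small amplitudes, and it vanishes at the large ones. So $g$ is a polynomial and (14) holds.

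With $\Delta(\zeta)=\zeta\prod_{\rm small}(\zeta-\zeta_j)$, Hermite's formula reads

$$
J(\zeta)=\frac1{2\pi i}\oint_{|\xi|=\beta/2}\Big(1-\frac{\Delta(\zeta)}{\Delta(\xi)}\Big)\frac{d\xi}{(\xi-\zeta)\,\Omega(\xi)} .
$$

For $|\zeta|=\beta$ we have $|\Delta(\zeta)/\Delta(\xi)|\le5^{N+1}$, $|\Omega(\xi)|\ge2^{-N}$ and $|\Omega(\zeta)|\le2^N$. Therefore $|f|\le4^N(1+5^{N+1})$ on this circle, and Cauchy's estimate gives $|f_m|\le4^N(1+5^{N+1})\beta^{-m}$.

Since $g_m=-f_{m+1}$, for $\eta\le1/2$ the left-hand side of (15) is at most $C_N'\max\{\eta,C^{-2N}\}$, with $C_N'$ depending only on $N$. This is at most one if $C$ is large and $\eta$ is below a threshold, both depending only on $N$.

Lemma 2 then bounds the rate by $\eta\beta^2+\eta^2$, where $\beta\le4^{N+1}\beta_0$. Above the threshold, the bound $\eta$ from beam splitting suffices. ∎

By Theorems 3 and 5, the source of Ref. [11], supplemented by the vacuum and $N$ optimally chosen intensities, has a rate of order exactly $\eta^{1+1/N}$.

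The proof of Lemma 2 does not require the phases to be announced. Theorem 5 therefore also covers discrete phase randomization [6] of this source, with $N$ equal to the number of phases times the number of nonzero intensities. For a given number of amplitudes, random phases cannot give a better exponent than distinct intensities with no randomization.

## IX. Conclusion

We have proved that the decoy state method remains secure against coherent attacks when the phase randomization assumed in Ref. [3] is dropped entirely and the phases are left to the adversary. The estimate is explicit and uses only standard statistics. Bound (1) determines the optimal rate up to absolute constants, simultaneously in the loss and in the number of intensities.

With ideal randomization, the rate of Ref. [3] is linear in $\eta$ and is higher than ours. Our result shows what can be guaranteed when randomization cannot be trusted: the unavoidable cost is a factor of order $\ln^3(1/\eta)$, rather than the factor $1/\eta$ of Ref. [11].

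The constants in (1) are far apart, and we have not optimized them. For a specific system, one should optimize (8) and (12) directly. We make no numerical comparison with methods that use known phases, which may do better at a given loss. Intensity errors, dependence on the settings of earlier pulses and detection-efficiency mismatch are outside the model.
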